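# The last vortex pair: configuration-dependent equilibrium of two-dimensional quantum turbulence in a periodic box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistical equilibrium associated with a vortex configuration in the two-dimensional Gross–Pitaevskii equation with periodic boundaries. It is selected by the total vortex dipole moment $\mathbf d$, measured in units of the box side $L$ and modulo integers. For any fixed Fourier cutoff, and energies up to a small power of $L$, we prove that the microcanonical state contains exactly one large-scale vortex–antivortex pair, of separation $L\mathbf d$, unless $\mathbf d$ vanishes. This equilibrium has a Vinen $k^{-1}$ incompressible spectrum. In the large-cutoff limit with thermal fraction $n$, the pair survives if $n\ln L<\pi|\mathbf d|^2$, and the condensate is a plane wave if the inequality is reversed. We also prove, without statistical assumptions, that vortices persist for all time when the energy is below a constant times $(L|\mathbf d|)^{2/3}$. Conservation laws cannot give a better exponent. In the dilute regime, generic dipole, plasma and cluster configurations thus retain a pair in equilibrium, while the lattice does not.

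## I. Introduction

Decaying turbulence raises two separate questions: how fast a flow relaxes, and what it relaxes to. Quantum fluids are a good setting for both, since their vorticity comes in identical units and their dynamics is Hamiltonian [1].

In two dimensions, relaxation is often described as the annihilation of all vortices, followed by the thermalization of sound [2,3]. Jha, Tsubota and Mishra [4] simulated dipole, plasma, cluster and lattice initial states in a periodic box. From spectra and transfer statistics they concluded that the cluster equilibrates, while the other three remain out of equilibrium and display a $k^{-1}$ incompressible spectrum. The equilibrium state itself was not calculated. A recent coarsening study characterizes it by energy and particle number, for initial states of zero momentum [5].

Imprinted vortices, however, generally carry momentum. Its relation to vortex positions on a torus is known from point-vortex dynamics [6], and energy minimizers at fixed momentum have been studied in the plane and on a cylinder [7]. Lucas and Surówka argued, in an effective theory, that conservation laws prevent an isolated pair from annihilating [8]. The closest work is that of Krstulovic and Brachet [9]. They included momentum in the ensembles of the truncated equation, noted that quantized Galilean boosts produce metastable counterflow, and observed numerically the nucleation of vortex rings in three dimensions. To our knowledge, the vortex content of the equilibrium at fixed momentum has not been determined.

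In this work we determine it, with proofs. The principle that entropy drives the large scales toward an energy minimizer is due to earlier work on the nonlinear Schrödinger equation [10,11]. Our main theorem establishes it for vortices at a fixed cutoff, where sound and vortex cores occupy the same modes.

Section II introduces the model and a way of counting vortices. Section III treats survival at all times, the equilibrium state, its spectrum, the thermal threshold, and the four configurations. Section IV summarizes the results and their limits.

## II. Governing equations and global quantities

In the units of Ref. [4], the Gross–Pitaevskii equation (GPE) on a periodic square of area $A=L^2$ is

$$i\partial_t\psi=\Pi_K\left[-\tfrac12\nabla^2\psi+|\psi|^2\psi\right].\tag{1}$$

Here $\Pi_K$ projects onto the space $V_K$ spanned by the $M$ Fourier modes with $k\le K$, and $K=\infty$ gives the untruncated GPE. We write $\|\cdot\|$ for the $L^2$ norm and $\mathbf J=\mathrm{Im}(\psi^*\nabla\psi)$ for the current. Equation (1) conserves

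$$N=\|\psi\|^2,\qquad \mathbf P=\int\mathbf J,\qquad E=\tfrac12\|\nabla\psi\|^2+\tfrac12\big\||\psi|^2-1\big\|^2 .$$

The letters $C$ and $c$ denote positive constants independent of $L$ and of the energy.

### A. Dipole moment and equilibrium ensemble

Define

$$\mathbf d(\psi)=\frac{\hat{\mathbf z}\times\mathbf P}{2\pi L},\qquad |\mathbf d|_*=\mathrm{dist}(\mathbf d,\mathbb Z^2).$$

For a fixed number of well-separated vortices of charges $q_j$ imprinted at $\mathbf x_j$, Stokes' theorem gives $\mathbf d\equiv\sum_jq_j\mathbf x_j/L$ modulo $\mathbb Z^2$, up to a core correction $O(1/L)$. When $N=A$, a boost $e^{i\boldsymbol\kappa\cdot\mathbf x}$ with $\boldsymbol\kappa\in(2\pi/L)\mathbb Z^2$ shifts $\mathbf d$ by an integer vector.

Let $\mathbf P_0$ be the momentum corresponding to a given $\mathbf d_0$. The microcanonical ensemble is the uniform probability measure on the shell

$$\{\psi\in V_K:\ E_0-\delta_E\le E\le E_0,\ \ |N-A|\le\delta,\ \ |\mathbf P-\mathbf P_0|\le\delta\}.\tag{2}$$

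It is invariant under Eq. (1) by Liouville's theorem.

### B. Counting vortices

Fix $0<\eta\le1/2$. A *cover* of a smooth field $\psi$ is a finite family of disjoint closed discs outside which $|\psi|\ge1-\eta$. Its *size* is the sum of the radii. Disc $i$ has center $\mathbf x_i$ and winding number $q_i$, and periodicity gives $\sum q_i=0$.

We call $\psi$ a *one-pair state at resolution $r$* if it has a cover of size at most $r$ in which the only nonzero windings are one $+1$ and one $-1$. We call it *vortex-free at resolution $r$* if it has such a cover with all windings zero.

We use the growth procedure of Sandier and Jerrard [12]. All radii are dilated by a common factor. Whenever two discs touch, they are replaced by a disc that contains both and whose radius is the sum of theirs. A cover of size $R$ thus generates nested covers of every size $r\in[R,L/10]$. The count $N_v(r)=\sum|q_i|$ is even and nonincreasing.

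**Lemma 1.** *Let $E=E(\psi)$.*

*(a) If $0<E\le c_\eta L$, there is a cover of size $C_\eta E$.*

*(b) For covers grown from size $R$,*

$$\tfrac12\|\nabla\psi\|^2\ge\pi(1-\eta)^2\int_R^rN_v(s)\,\frac{ds}{s}.$$

*(c) For each $r_0\in[R,L/20]$ there is a size $r\in[r_0,2r_0]$ at which, with $\Delta=C(r\sqrt E+E)$ and for all smooth periodic $\varphi$,*

$$\Big|\int\varphi\,\mathrm{curl}\,\mathbf J-2\pi\sum q_i\varphi(\mathbf x_i)\Big|\le\Delta\sup|\nabla\varphi|,\tag{3}$$

$$\Big|\mathbf d(\psi)-\sum q_i\mathbf x_i/L\Big|_*\le\Delta/L.\tag{4}$$

Parts (a) and (b) are standard [12]. Part (c) is a Jacobian estimate [13] in which the usual error $rE$ is reduced to $r\sqrt E+E$.

*Proof.* Write $\psi=fe^{i\theta}$.

(a) We have $E\ge\int|\nabla f||1-f^2|$. By the coarea formula, some regular level $f=s\in(1-\eta,1-\eta/2)$ has length at most $5E/\eta^2$. Enclose each of its closed curves in a disc of radius equal to its length, and merge overlapping discs. On the connected complement, $f-s$ has one sign. A negative sign would give $E\ge c\eta^2L^2$, so the sign is positive. Now grow the discs, adding one if there are none, to size $C_\eta E$.

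(b) A circle of radius $r_i$ carries kinetic energy at least $\pi(1-\eta)^2q_i^2/r_i$ per unit radius. The annuli swept out are disjoint, and $dr_i/r_i=ds/s$.

(c) Take $|\nabla\varphi|\le1$ and $\mathbf X=(\partial_y\varphi,-\partial_x\varphi)$, so that $\int\varphi\,\mathrm{curl}\,\mathbf J=\int\mathbf J\cdot\mathbf X$. Let $\Omega$ be the complement of the discs. Then

$$\int\mathbf J\cdot\mathbf X=\int_{\Omega^c}\mathbf J\cdot\mathbf X+\int_\Omega(f^2-1)\nabla\theta\cdot\mathbf X+\int_\Omega\nabla\theta\cdot\mathbf X.$$

Since $\int_{\Omega^c}f^2\le C(r^2+E)$, the Cauchy–Schwarz inequality bounds the first term by $C(r\sqrt E+E)$. It bounds the second by $4E$. By Stokes' theorem, the third is

$$\sum_i\oint_i\varphi\,d\theta=2\pi\sum_iq_i\varphi(\mathbf x_i)+O\Big(\sum_ir_i\oint_i|\nabla\theta|\Big).$$

Integrating the last sum with $dr/r$ over $[r_0,2r_0]$ gives the integral of $|\nabla\theta|$ over the swept annuli. This is at most $Cr_0\sqrt E$, which proves (3) for some $r$ independent of $\varphi$.

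For (4), repeat the calculation with $\varphi=y$ and $\varphi=-x$ in a period cell whose edges miss the discs. The edges contribute integer multiples of $2\pi L$. ∎

We need one consequence. Let $0<9a<\alpha\le1/4$, $\eta\le1/4$, $E(\psi)\le L^a$ and $R\le L^{8a}$. Set $\sigma=1$ if $|\mathbf d(\psi)|_*$ is bounded away from zero as $L\to\infty$, and $\sigma=0$ otherwise. Equation (4) with $r_0=L^{1-a}$ shows that $N_v\ge2\sigma$ up to that size.

Choose $r_1\in[L^\alpha/2,L^\alpha]$ as in part (c). Any smooth $u$ with $|u-\psi|\le\eta$ outside the initial cover has the same windings as $\psi$. For large $L$, part (b) therefore gives

$$\tfrac12\|\nabla u\|^2\ge\pi(1-2\eta)^2\big[(\alpha-9a)N_v(r_1)+2\sigma(1-a-\alpha)\big]\ln L.\tag{5}$$

### C. Reference states

Write $\mathbf d_0=\mathbf b+\mathbf l$ with $\mathbf b\in[-\frac12,\frac12]^2$ and $\mathbf l\in\mathbb Z^2$. Let $e^{i\boldsymbol\kappa\cdot\mathbf x}$ be the plane wave with $\mathbf d=\mathbf l$. If $\mathbf b=0$, we take $g_0=e^{i\boldsymbol\kappa\cdot\mathbf x}$. Otherwise, with $z=(x+iy)/L$ and $b=b_x+ib_y$, we take

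$$g_0=f_0(|\mathbf x|)\,f_0(|\mathbf x-L\mathbf b|)\,\exp\Big[i\zeta(z)\,\mathrm{Arg}\frac{z-b}{z}+i\boldsymbol\kappa\cdot\mathbf x\Big].$$

The smooth profile $f_0(s)$ equals $s$ near zero and $1$ for $s\ge1$. The smooth cutoff $\zeta$ equals $1$ near the segment $[0,b]$ and is supported inside one period cell.

The phase jumps by $2\pi$ across this segment, which fixes the integral of its gradient. Each vortex contributes $\pi\ln L+O(1)$ to the energy. With $\sigma=1$ for $\mathbf b\ne0$ and $\sigma=0$ for $\mathbf b=0$,

$$E(g_0)\le2\pi\sigma\ln L+C,\qquad N(g_0)=A+O(1),\qquad \mathbf P(g_0)=\mathbf P_0+O(1).\tag{6}$$

Also $\|\nabla\nabla g_0\|\le C$. For fixed $K$, the difference $g_0-\Pi_Kg_0$ is therefore bounded in $H^2$ and in $L^\infty$. Hence $\psi_*=\Pi_Kg_0$ is bounded and also satisfies (6).

## III. Results

### A. Survival of vortices at all times

We first ask when sound is unable to take over the momentum of the vortices.

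**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Suppose a smooth solution of Eq. (1), truncated or not, has*

$$\ell:=L|\mathbf d|_*\ge1,\qquad E\le c\,\ell^{2/3}.$$

*Then at every time it has two disjoint discs, of radii at most $CE$, with nonzero windings of opposite sign.*

*Conversely, for large $L$ and any $\mathbf d\in[-\frac12,\frac12]^2$ with $\ell\ge1$, there is a smooth field without zeros that has $N=A$, this value of $\mathbf d$, and $E\le C\ell^{2/3}$.*

*Proof.* Apply Lemma 1 with $\eta=1/2$ and $r_0=C_\eta E$. If all windings vanished, Eq. (4) would give $\ell\le C(E^{3/2}+E)$, which is false for small $c$. Both $E$ and $\ell$ are conserved, and $\sum q_i=0$.

For the converse, enclose a moving disc of fluid in a nearly empty ring. Let the radial amplitude $f>0$ equal $\epsilon$ on $R\le|\mathbf x|\le R+1$ and equal $1$ beyond unit distance from this ring. Let the phase be $\mathbf V\cdot\mathbf x$ times a radial cutoff that falls from $1$ to $0$ across the ring.

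As $\epsilon\to0$, the phase gradient in the ring contributes neither energy nor momentum. Thus $\mathbf P$ is $\mathbf V$ times a scalar of order $R^2$, and $\mathbf V$ can be chosen to give the required momentum. The energy is at most $C(R+\ell^2/R^2)$. Normalizing $N$ changes the amplitude only by a factor $1+O(R/A)$. Take $R=2\ell^{2/3}$. ∎

### B. Equilibrium at a fixed cutoff

Theorem 1 says that some vortices remain. Our main result says how many remain in equilibrium, and at what separation. We take $\delta_E=1$ and $\delta=\sqrt L$ in Eq. (2), which fixes $\mathbf d$ to within $L^{-1/2}$.

**Theorem 2.** *Fix $0<K<\infty$, $\mathbf d_0\in\mathbb R^2$ and $0<\alpha\le1/4$. There is $a>0$ such that, for all large $L$ and all $7\ln L\le E_0\le L^a$, the following holds with microcanonical probability at least $1-\exp(-L^{2-a})$.*

*(i) If $\mathbf d_0\notin\mathbb Z^2$, then $\psi$ is a one-pair state at resolution $L^\alpha$, and*

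$$\big|(\mathbf x_+-\mathbf x_-)/L-\mathbf d_0\big|_*\le CL^{-1/2}.$$

*(ii) If $\mathbf d_0\in\mathbb Z^2$, then $\psi$ is vortex-free at resolution $L^\alpha$.*

A configuration of $\mathcal N\ge4$ unit vortices, dilated with the box, has energy $\pi\mathcal N\ln L+O(1)$. The theorem therefore covers the shell of every such configuration.

An extra pair takes energy from the sound and so reduces its phase-space volume. We must show that the vortex background cannot compensate by softening the sound modes.

Put $\Lambda=L^{-a}$. Let $V'$ be spanned by the $m\ge cL^2$ modes with $\Lambda<k\le K$, regarded as a real space of dimension $2m$. For a background $g$ and a subset $B$ of the box, define on $V'$ the quadratic form

$$Q_{g,B}(\chi)=\tfrac12\|\nabla\chi\|^2+2\int_{B^c}(\mathrm{Re}\,g^*\chi)^2.$$

**Lemma 2.** *Let $a\le1/50$. Suppose that $\|g\|_\infty$, $\|\nabla g\|$ and $\||g|^2-1\|$ are at most $L^{4a}$, and that $|B|\le L^{8a}$. Then, for large $L$,*

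$$|\ln\det Q_{g,B}-\ln\det Q_{1,\emptyset}|\le L^{7/4}.$$

*Proof.* Let $\gamma_{\mathbf k}=k^{-2}$ for $\Lambda<k\le K$, and $\gamma_{\mathbf k}=0$ otherwise. Set $G(\mathbf x)=A^{-1}\sum\gamma_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$, so that $\|G\|\le C\Lambda^{-2}$.

By the identity $\det(1+Y^TY)=\det(1+YY^T)$, the determinant of $Q_{g,B}$ is a fixed constant times $\det(1+4S)$. Here $S\ge0$ acts on real functions, has rank at most $2m$, and has kernel

$$S(\mathbf x,\mathbf y)=1_{B^c}(\mathbf x)\,\mathrm{Re}[g^*(\mathbf x)g(\mathbf y)]\,G(\mathbf x-\mathbf y)\,1_{B^c}(\mathbf y).$$

The reference operator $S_0$ has kernel $G(\mathbf x-\mathbf y)$.

For a nonzero lattice wavevector $\mathbf p$,

$$\sum_{\mathbf k}|\gamma_{\mathbf k+\mathbf p}-\gamma_{\mathbf k}|^2\le CA\,p\,\Lambda^{-5}.$$

Indeed, when both points lie in the annulus, the difference is at most $\min(2p\Lambda^{-3},\Lambda^{-2})$. At most $CAp$ terms have exactly one point in it. Parseval's identity then gives

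$$\iint|g(\mathbf x)-g(\mathbf y)|^2G(\mathbf x-\mathbf y)^2\le C\Lambda^{-5}\|g\|\,\|\nabla g\|.$$

Write $g^*(\mathbf x)g(\mathbf y)-1=g^*(\mathbf x)[g(\mathbf y)-g(\mathbf x)]+|g(\mathbf x)|^2-1$. In the Hilbert–Schmidt norm, this yields

$$\|S-S_0\|_{\rm HS}\le C\|g\|_\infty\big(\Lambda^{-5}\|g\|\|\nabla g\|\big)^{1/2}+\big(\||g|^2-1\|+2\|g\|_\infty^2|B|^{1/2}\big)\|G\|.$$

Since $\|g\|\le L\|g\|_\infty$, the right side is at most $CL^{1/2+11a}$.

The $\ell^2$ distance between the ordered eigenvalues of two symmetric operators is at most their Hilbert–Schmidt distance (the Hoffman–Wielandt inequality). The logarithms of the determinants thus differ by at most $4\sqrt{2m}\,\|S-S_0\|_{\rm HS}\le CL^{3/2+11a}$. ∎

*Proof of Theorem 2.* Let $\sigma=1$ in case (i) and $\sigma=0$ in case (ii). Choose $\eta$ and $a\le1/50$ so small that $9a<\alpha$ and the right side of Eq. (5) is at least $\pi(2\sigma+\alpha)\ln L$ whenever $N_v(r_1)\ge2\sigma+2$.

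*Step 1: an extra pair costs energy at low wavenumbers.* For $\psi$ in the shell, write $\psi=u+\chi$ with $u=\Pi_\Lambda\psi$. Then $\|\chi\|^2\le2E_0/\Lambda^2\le2L^{3a}$.

Divide the box into $\lfloor L\rfloor^2$ equal squares. The Sobolev inequality on each square and the cutoff $K$ give

$$\sum_{\rm squares}\sup|\chi|^2\le C\|\chi\|^2.$$

Let $B$ be the union of the squares on which $\sup|\chi|>L^{-2a}$. There are at most $CL^{7a}$ of them.

The same inequality, applied to $|\psi|^2-1$, gives $\|\psi\|_\infty^2\le1+C\sqrt{E_0}$. It follows that $\|u\|_\infty\le CL^{3a/2}$ and $\||u|^2-1\|\le CL^{3a}$. The pair $(u,B)$ therefore satisfies the hypotheses of Lemma 2.

Enlarge the cover of Lemma 1(a) so that it contains $B$. Its size is then at most $L^{8a}$, and $|u-\psi|\le\eta$ outside it. If $N_v(r_1)=2\sigma$, the conclusion of the theorem follows from Eq. (4). Otherwise we call $\psi$ *bad*, and Eq. (5) gives

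$$\tfrac12\|\nabla u\|^2\ge\pi(2\sigma+\alpha)\ln L.\tag{7}$$

*Step 2: volume of the bad set.* The $L^2(B^c)$ norm of $|\chi|^2$ is at most $\sqrt2L^{-a/2}$. Removing $|\chi|^2$ from $|\psi|^2-1$ on $B^c$ therefore raises the potential energy by at most $3$. With Eq. (7), a bad field obeys

$$\tfrac12\|\nabla\chi\|^2+\tfrac12\int_{B^c}\big(|u|^2-1+2\,\mathrm{Re}\,u^*\chi\big)^2\le U_1:=E_0-\pi(2\sigma+\alpha)\ln L+3.$$

If $U_1\le0$, the bad set has zero volume. Otherwise, fix $u$ and $B$. The left side is a nonnegative quadratic polynomial in $\chi$ with quadratic part $Q_{u,B}$. Hence $\chi$ lies in a translate of the ellipsoid $Q_{u,B}\le U_1$.

Let $v_0$ be the volume of $\{Q_{1,\emptyset}\le1\}$, and let $\mathcal V(r)$ be the volume of a ball of radius $r$ in $V_\Lambda$. Summing over $B$ and using Lemma 2,

$$\mathrm{vol}({\rm bad})\le\mathcal V(2L)\;e^{CL^{7a}\ln L+L^{7/4}}\;v_0\,U_1^m.\tag{8}$$

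*Step 3: volume of the shell.* Let $Q_*=Q_{\psi_*,\emptyset}$. Consider the fields

$$\psi=\psi_*+h+\sqrt U\,\omega,$$

where $h\in V_\Lambda$, $\|h\|\le1/L$, $Q_*(\omega)=1$ and $U\le E_0$. In coordinates that turn this ellipsoid into a sphere, Lebesgue measure makes $\omega$ uniform. A real linear functional with $\lambda^2\le\Theta Q_*$ then has

$$\langle\lambda(\omega)^2\rangle\le\frac{\Theta}{2m},\qquad\langle\lambda(\omega)^4\rangle\le\frac{3\Theta^2}{(2m)^2}.$$

For the real and imaginary parts of $\omega(\mathbf x)$, we may take $\Theta=C\Lambda^{-2}$. This gives $\langle\int|\omega|^4\rangle\le CL^{-2+4a}$. For the first variation of $E$ at $\psi_*$, the Cauchy–Schwarz inequality allows $\Theta=4E(\psi_*)$.

By Markov's inequality, for at least half of the directions $\omega$, both this first variation and $\big\|U|\omega|^2\big\|\sqrt{E_0}$ are $o(1)$. For these directions, uniformly in $U$ and $h$,

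$$E(\psi)=E(\psi_*)+U+o(1).$$

The values of $N$ and $\mathbf P$ differ from those of $\psi_*$ by $O(L^{3a})$, because $\omega$ contains only modes with $k>\Lambda$.

Put $U_2=E_0-E(\psi_*)-1/4$. By Eq. (6), these fields lie in the shell whenever $U_2-1/2\le U\le U_2$. Lemma 2 gives

$$\mathrm{vol}({\rm shell})\ge\tfrac14\,\mathcal V(1/L)\;e^{-L^{7/4}}\,v_0\,U_2^m.\tag{9}$$

*Step 4: comparison.* We have $U_2-U_1\ge\pi\alpha\ln L-C$ and $U_2\le L^a$. Therefore

$$(U_1/U_2)^m\le\exp(-cL^{2-a}\ln L).$$

The space $V_\Lambda$ has dimension at most $CL^{2-2a}$, so

$$\mathcal V(2L)/\mathcal V(1/L)\le\exp(CL^{2-2a}\ln L).$$

The ratio of (8) to (9) is thus below $\exp(-L^{2-a})$ for large $L$. ∎

Since the ensemble is invariant, all but an exponentially small fraction of its initial fields spend all but an exponentially small fraction of their time in these states.

### C. Kinetic energy spectrum and transfer function

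We now evaluate two diagnostics used in Ref. [4]. The incompressible energy is that of the transverse part of $\mathbf w=\mathbf J/|\psi|$.

**Corollary.** *For the fields of Theorem 2(i), the incompressible kinetic energy in an octave $[k,2k]$ tends to $2\pi\ln2$ whenever $L^{-1}\ll k\ll L^{-2\alpha}$. In this averaged sense,*

$$\varepsilon^i_{kin}(k)\simeq2\pi/k.$$

*For the fields of Theorem 2(ii), the energy in such an octave tends to zero.*

*Proof.* We have $\int|\mathbf w-\mathbf J|\le\int|\nabla\psi|\,\big||\psi|^2-1\big|\le E_0$. Take $\varphi=e^{-i\mathbf k\cdot\mathbf x}$ in Eq. (3), and put $\mathbf D=\mathbf x_+-\mathbf x_-$. The transverse part of $\int\mathbf w\,e^{-i\mathbf k\cdot\mathbf x}$ then has modulus

$$\frac{4\pi}{k}\Big|\sin\frac{\mathbf k\cdot\mathbf D}{2}\Big|+O(L^{2\alpha}).$$

The energy of the mode is the square of this quantity divided by $2A$.

Write $\mathbf k=2\pi\mathbf l/L$. Up to $o(1)$, the octave contains the energy

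$$\sum_{\mathbf l}\frac{1-\cos(2\pi\mathbf l\cdot\mathbf D/L)}{|\mathbf l|^2}.$$

The first part tends to $2\pi\ln2$. The oscillating part tends to zero by summation by parts, since $\mathbf D/L$ stays away from $\mathbb Z^2$. In case (ii), only the error term is present. ∎

The $k^{-1}$ spectrum of an isolated vortex is familiar [14]. The corollary shows that it persists in equilibrium, so this exponent alone does not establish a nonthermal state.

The transfer function is $T_N(\mathbf k)=\partial_t|\phi_{\mathbf k}|^2$, where $\phi_{\mathbf k}$ are the Fourier amplitudes. Its average over a time $\tau$ is at most $N/\tau$ in magnitude on every trajectory. A vanishing mean therefore cannot identify equilibrium. On the other hand, the map $\phi_{\mathbf k}\to\phi_{\mathbf k}^*$ preserves the shell and reverses $T_N$. The equilibrium distribution of $T_N$ is exactly even, which justifies using its skewness as a test.

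### D. Threshold at a finite thermal fraction

At higher energy, a thermal cloud can carry the momentum and release the pair. To locate this transition, we fix $L$ and $0<n<1$, and let $K\to\infty$ with

$$T:=\frac{E_0}{M}=\frac{\pi n}{\ln K}.\tag{10}$$

We take $\delta_E=\delta$ small. The Rayleigh–Jeans occupations $2T/k^2$ sum to $nA+o(1)$, so $n$ is the thermal fraction.

Put $\rho=1-n$. We call a minimizer of

$$F(u)=\tfrac12\|\nabla u\|^2+\tfrac12\big\||u|^2-\rho\big\|^2+\frac{|\mathbf P_0-\mathbf P(u)|^2}{2nA},\qquad\|u\|^2=\rho A,\tag{11}$$

a *condensate*. The last term is the kinetic energy of the normal fluid in Landau's two-fluid picture. Minimizers exist by the direct method and are smooth by elliptic regularity.

**Lemma 3.** *Fix $\Lambda_0$ and $\epsilon>0$. For sufficiently small $\delta$, the probability that $\|\Pi_{\Lambda_0}(\psi-u)\|<\epsilon$ for some condensate $u$ tends to one as $K\to\infty$.*

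*Proof.* Constants in this proof may depend on $L$, $n$ and $\mathbf P_0$. Let $F_0$ be the minimum of $F$, and set $c_n=n\rho A+n^2A/2$ and $s_0=F_0+c_n+2$.

Split $\psi=u+\chi$ at a large fixed wavenumber $\Lambda$, with $m$ modes in $\chi$. Put $s=E_0-\frac12\|\nabla\chi\|^2$. On the shell,

$$s\in\tfrac12\|\nabla u\|^2+\tfrac12\big\||\psi|^2-1\big\|^2+[0,\delta].\tag{12}$$

In polar coordinates for $\chi$, the radial weight is $(1-s/E_0)^{m-1}ds$. For $s\le s_0$ it equals $e^{-(s+o(1))/T}ds$. The range $s>s_0$ has total weight at most $e^{-(s_0+o(1))/T}$. We may therefore restrict $u$ to a bounded subset of $H^1$.

The direction of $\chi$ has the law of the direction of a Gaussian field $\Gamma$ with independent modes and $\langle|\Gamma_{\mathbf k}|^2\rangle=2T/k^2$. The proportionality factor between $\chi$ and $\Gamma$ is arbitrarily close to one, except with probability $e^{-cm}$. This is negligible because $mT\to\infty$.

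We use Gaussian concentration [15]: a $\lambda$-Lipschitz function of independent standard normal variables deviates from its mean by more than $x$ with probability at most $2e^{-x^2/2\lambda^2}$. For high modes, $\|\Gamma\|_{L^4}\le C\Lambda^{-1/2}\|\nabla\Gamma\|$. Both $\|\Gamma\|$ and $\|u+\Gamma\|_{L^4}$ therefore have $\lambda^2\le CT/\Lambda$.

Their means follow from the Gaussian moments. For large $\Lambda$, outside an event of probability $e^{-s_0/T}$, we obtain to any prescribed accuracy

$$\|\chi\|^2\simeq nA,\qquad\tfrac12\big\||u+\chi|^2-1\big\|^2\simeq\tfrac12\big\||u|^2-\rho\big\|^2+n\|u\|^2+\tfrac12n^2A.\tag{13}$$

For the momentum and $|\mathbf v|\le\Lambda/4$, pairing $\mathbf k$ with $-\mathbf k$ gives

$$T\ln\big\langle e^{\mathbf v\cdot\mathbf P(\Gamma)/T}\big\rangle=-T\sum_{\mathbf k}\ln\Big(1-\frac{2\mathbf v\cdot\mathbf k}{k^2}\Big)\to\tfrac12nA|\mathbf v|^2.$$

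Under the law tilted with $\mathbf v=\mathbf p/nA$, the momentum has mean $\mathbf p+o(1)$ and variance $O(T)$. Chernoff's bound and this change of measure give, for bounded $\mathbf p$,

$$-T\ln\mathrm{Prob}\big(|\mathbf P(\Gamma)-\mathbf p|\le x\big)=\frac{|\mathbf p|^2}{2nA}+O(x)+o(1).\tag{14}$$

Now combine (12)–(14) with $\mathbf p=\mathbf P_0-\mathbf P(u)$. Outside the exceptional event, the shell requires $\|u\|^2=\rho A+O(\delta)$. For $0<\epsilon_1\le1$, the fields with $F(u)\ge F_0+\epsilon_1$ have weight at most

$$\exp\{-[F_0+c_n+\epsilon_1-O(\delta)-o(1)]/T\}.$$

For a lower bound on the whole shell, take $u$ in a small fixed ball around the projection of a condensate. Take $s$ in the middle half of the interval specified by (12) and (13), and use (14) with $x=\delta/10$. These fields have weight at least

$$\exp\{-[F_0+c_n+O(\delta)+o(1)]/T\}.$$

For small $\delta$, it follows that $F(u)<F_0+\epsilon_1$ with probability tending to one.

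Finally, $N$, $\mathbf P$ and $\int|u|^4$ are continuous under weak convergence in $H^1$. Almost minimizers with almost the prescribed norm are therefore close in $L^2$ to condensates. ∎

**Theorem 3.** *Fix $\mathbf d_0$, $\nu>0$ and $0<\alpha\le1/4$, and let $n=\nu/\ln L$. For large $L$:*

*(i) If $\nu<\pi|\mathbf d_0|_*^2$, every condensate, divided by $\sqrt\rho$, is a one-pair state at resolution $L^\alpha$. Its separation satisfies $(\mathbf x_+-\mathbf x_-)/L\to\mathbf d_0$ modulo $\mathbb Z^2$.*

*(ii) If $\nu>\pi|\mathbf d_0|_*^2$, every condensate is exactly a plane wave.*

*Proof.* Write $u=\sqrt\rho\,g$ and $W=2\pi^2|\mathbf d_0-\rho\,\mathbf d(g)|^2/n$. Then

$$\rho^2E(g)+W\le F(u)\le E(g)+W.$$

Put $\beta=\pi|\mathbf d_0|_*^2/\nu$. Testing with the normalized reference state and with the nearest plane wave gives

$$F_0\le2\pi\min(1,\beta)\ln L+C.\tag{15}$$

(i) Here $\beta>1$. Equation (15) gives $|\mathbf d_0-\mathbf d(g)|^2\le\nu/\pi+o(1)$, so $\mathbf d(g)$ stays away from $\mathbb Z^2$. Equation (5), with $a$ and $\eta$ arbitrarily small, gives $E(g)\ge(2\pi-o(1))\ln L$.

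Hence $W=o(\ln L)$, and $\mathbf d(g)\to\mathbf d_0$. By (5) and (15), $N_v(r_1)\ge4$ is impossible. Equation (4) then gives the separation.

(ii) Here $\beta<1$. Choose a boost $g'=e^{-i\boldsymbol\kappa\cdot\mathbf x}g$ with $\mathbf d(g')\in[-\frac12,\frac12]^2$. Equation (15) implies $|\boldsymbol\kappa|\le C/L$ and

$$E':=E(g')\le(2\pi\beta+o(1))\ln L.$$

Suppose that $E'>0$. Choose $\gamma<1$ and $\eta$ with $(1-\eta)^2\gamma>\beta$. By Lemma 1(a) and (b), all windings vanish once the cover has size $C_\eta E'L^\gamma$. Equation (4) then gives

$$|\mathbf P(g')|\le CL^\gamma\sqrt{\ln L}\;E'.$$

Expanding Eq. (11) about the plane wave gives

$$F(u)-F(\sqrt\rho\,e^{i\boldsymbol\kappa\cdot\mathbf x})\ge\rho\big[\rho E'-\mathbf v\cdot\mathbf P(g')\big],\qquad\mathbf v=\frac{\mathbf P_0-\boldsymbol\kappa A}{nA}.$$

Since $|\mathbf v|\le C\ln L/L$, the right side is positive for large $L$. This contradicts minimality, so $E'=0$. ∎

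### E. Dependence on the initial configuration

We apply these results to the four families of Ref. [4], each with 400 vortices.

For the **dipole gas**, $L\mathbf d$ is a random walk of 200 steps of length $3\pi$. At $L=512$, its root-mean-square value gives $|\mathbf d|\approx0.26$.

For the **plasma**, the positions are independent and uniform, so $\mathbf d$ is exactly uniform modulo $\mathbb Z^2$. For $\nu\le\pi/4$, the condition for a surviving pair in Theorem 3 holds with probability $1-\nu$.

For the **clusters**, the random positions give each component of $\mathbf d$ a standard deviation of $1.25$. Thus $\mathbf d$ is again uniform modulo $\mathbb Z^2$ to high accuracy.

For the **lattice**, the checkerboard has an even number of rows and columns, and $\mathbf d\equiv0$.

When these configurations are dilated with the box, Theorem 2 gives one pair almost surely for the first three, and none for the lattice.

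The parameters of Ref. [4] lie outside both limits treated here, so the following table is an extrapolation of Theorem 3. We read the reported initial incompressible energies as energies per unit area, and use them for $E_0/A$. With $M=1024^2$ and the equivalent cutoff $K\approx7.1$, Eq. (10) gives $\nu\approx0.97E_0/A$.

| Configuration | $E_0/A$ | $\nu$ | Probability of a surviving pair |
|---|---|---|---|
| Dipole | 0.0096 | 0.009 | 0.96 |
| Plasma | 0.021 | 0.020 | 0.98 |
| Cluster | 0.24 | 0.23 | 0.77 |
| Lattice | 0.013 | 0.013 | 0 |

Neither theorem allows more than one large-scale pair in equilibrium. This suggests that the late cluster state of Ref. [4], which still contains many vortices, has thermalized its sound but not its vortices. A numerical test must be dealiased, since aliasing destroys momentum conservation [9].

## IV. Summary and Conclusion

We have shown that the equilibrium of the two-dimensional GPE in a periodic box remembers the initial vortex configuration through its dipole moment. At any fixed cutoff, a generic dilute configuration has an equilibrium with exactly one large-scale pair, of predictable separation, and with a $k^{-1}$ incompressible spectrum. At large cutoff, the thermal cloud removes this pair at the threshold $n\ln L=\pi|\mathbf d|_*^2$. Below an energy of order $(L|\mathbf d|_*)^{2/3}$, complete annihilation is impossible at any time.

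Theorem 1 holds on every trajectory. Theorems 2 and 3 describe the invariant ensemble. We have not proved that a particular imprinted state approaches it, nor obtained a relaxation time. Vortices are counted at resolution $L^\alpha$, for any fixed small $\alpha$, so smaller neutral structures are not excluded. Proving the threshold at fixed cutoff and finite energy density remains open. It would also be useful to find the corresponding equilibrium in three dimensions, where the analogue of the last pair would be a vortex ring.
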